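# Deterministic SR below the Two-State Threshold in a Piecewise Linear Chaotic Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise-free stochastic resonance (SR) is proved for the discontinuous anti-symmetric tent map, in which Sinha and Chakrabarti observed it numerically, and is shown to occur for much weaker signals. At a distance $\epsilon$ above the attractor-merging crisis, a narrow interval around the discontinuity traps the trajectory and rectifies the signal. A weak, slow signal of amplitude $\delta$ and frequency $\omega$ produces a response of order one if and only if $\delta\gtrsim\epsilon^2$ and $\omega\lesssim\epsilon+\delta$, whereas two-state rate theory requires $\delta\gtrsim\epsilon$. The forced map is reduced to explicit time-periodic Markov chains by estimates that are uniform in time. As $\delta/\epsilon^2$ grows, the largest strength of the first residence-time peak tends to one. It is attained at a forcing period asymptotic to $(28/\epsilon)\ln(\delta/\epsilon^2)$.

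---

"Stochastic Resonance" (SR) is the enhancement of the response of a nonlinear system to a weak periodic signal at an intermediate level of noise [1,2]. Its standard theory treats the system as hopping between two states, at rates modulated by the signal [3]. Chaos can take the place of the noise [4]. Sinha and Chakrabarti [5,6] gave a particularly simple example, a piecewise linear map at a distance $\epsilon$ above a crisis in which two attractors merge. In simulations with $\epsilon=0.01$ and signal amplitude $\delta=0.05$, the peak strengths of the residence-time distribution [7] passed through maxima in both $\epsilon$ and the frequency. They explained this by matching the forcing period to $4/\epsilon$, a time scale of the unforced map. The response of the forced map was not derived. Moreover, Choi, Fox and Jung [8] have objected that a maximum of this kind can come from the unforced background alone.

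Residence times have been calculated for a forced map designed to have a Markov partition [9]. Without such a partition, Dolgopyat and Wright [10] proved convergence to a Markov jump process for expanding maps whose metastable intervals have fixed size. González-Tokman and Peters [11] extended this to random perturbations, which give an averaged process. Closest to the present work, Bálint and Komálovics [12] treated an almost invariant interval that shrinks to a point, as in Keller's W-shaped maps [13], and showed that it becomes a state of the limiting process. Their theorem concerns autonomous maps with a fixed turning point, and it gives no rate of convergence.

Here we show that the map of Ref. [5] has a shrinking state between its two wells, and we solve the periodically forced problem. The exits of this state are so narrow that a signal of order $\epsilon^2$ opens and closes them completely. Large responses to weak signals are also known in on-off intermittency [14], where they rely on a transverse Lyapunov exponent close to zero. The present map is uniformly expanding.

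The model is the Discontinuous Anti-symmetric Tent (DAT) map of $[-1,1]$, with the parametric forcing of Ref. [5]:
$$
x_{n+1}=\pm\left(1-a_n^\pm\left|x_n\mp\tfrac12\right|\right)\quad\text{for }\pm x_n>0, \tag{1}
$$
$$
a_n^\pm=2+e_n^\pm,\qquad e_n^\pm=\epsilon\pm\delta s_n,\qquad s_n=\sin 2\pi\omega n .
$$
The only randomness is in $x_0$, which is drawn from any fixed step-function density. Averages over $x_0$ are written $\langle\cdot\rangle$. We take $\epsilon\ge0$ and study the crisis limit
$$
\epsilon,\delta,\omega\to0,\qquad \delta=O(\omega+\epsilon^2). \tag{2}
$$
This includes the scaling $\epsilon\asymp\delta\asymp\omega$ of Ref. [5], as well as all weaker signals. The natural variables are
$$
\eta=\epsilon+\delta,\quad \kappa=\frac{2\delta}{\epsilon^2},\quad \beta=\frac\delta\eta,\quad t=\frac{\eta n}2,\quad \Omega=\frac{4\pi\omega}{\eta},\quad T=\frac{2\pi}{\Omega}. \tag{3}
$$
In the scaled time $t$ the signal is $s=\sin\Omega t$. We write $\ell=\ln(1/\eta)$ and $[u]_+=\max(u,0)$. The notation $u\lesssim v$ means $u=O(v)$, and $K$ denotes a sufficiently large constant. Constants never depend on $n$.

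The mechanism is already visible for a constant signal $s_n=1$ with $\delta<\epsilon$. A trajectory coming from $x<0$ gets no further than $(\epsilon-\delta)/2$. To enter the right-hand well it must pass the unstable fixed point $(\epsilon+\delta)/[2(1+\epsilon+\delta)]$. At $\delta=0$ these two numbers differ by only about $\epsilon^2/2$. A bias slightly above $\epsilon^2/2$ therefore forbids the transition altogether.

We measure the response in two ways. The first is the spectral amplitude
$$
A=\lim_{N\to\infty}\frac2N\Big|\sum_{n<N}\langle x_n\rangle e^{-2\pi i\omega n}\Big| . \tag{4}
$$
The second uses residence times, defined by the usual two-threshold rule [2]. A *switch* occurs when the trajectory reaches one of the regions $x\ge1/4$ and $x\le-1/4$ after last being in the other. A *residence* is the interval between consecutive switches. The peak strength $P_j$ is the long-run fraction of residences whose scaled length is within $T/4$ of $(j-\frac12)T$, computed as a ratio of expected counts. If a long-run limit does not exist, our statements apply to all its limit points.

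Below we divide the phase space into two wells, R and L, and a central trap C. Let $X_n\in\{\mathrm R,\mathrm C,\mathrm L\}$ be the itinerary. Our results are the following.

**(I) Reduction.** *Let $\kappa$ be bounded. Consider the periodic steady state of the Markov chain with rates, in the time $t$,*
$$
\mathrm R\to\mathrm C,\ \mathrm L\to\mathrm C:\ 1,\qquad
\mathrm C\to\mathrm R:\ b_+=\tfrac12[1-\kappa s]_+,\qquad
\mathrm C\to\mathrm L:\ b_-=\tfrac12[1+\kappa s]_+ . \tag{5}
$$
*For all $n\ge K\ell/\epsilon$ and all $N$, the total variation distance between $(X_n,\dots,X_{n+N})$ and this chain, sampled at the same times, is*
$$
O\big((1+\epsilon N)(\epsilon\ell+\omega)\big). \tag{6}
$$
*Suppose instead that $\kappa\to\infty$, while $\beta$ converges and $\Omega$ has a positive finite limit. Then, after a transient, the switches converge in law on bounded intervals of $t$ to those of the rectified chain*
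$$
\mathrm R\to\mathrm L:\ \lambda\,\mathbf 1_{s>0},\qquad \mathrm L\to\mathrm R:\ \lambda\,\mathbf 1_{s<0},\qquad \lambda=1-\beta+\beta|s| . \tag{7}
$$
*In both regimes, when the parameters converge with $0<\Omega<\infty$, each $P_j$ converges to that of the chain.*

**(II) Threshold.** *In the limit (2), $A$ stays bounded away from zero if and only if $\delta\gtrsim\epsilon^2$ and $\omega\lesssim\epsilon+\delta$. Moreover,*
$$
A=\frac{\delta}{2\epsilon\sqrt{\epsilon^2+16\pi^2\omega^2}}+O(\epsilon\ell+\omega)\qquad\text{for }\delta\le\epsilon^2/2, \tag{8}
$$
$$
A=\frac{2}{\pi}\,\frac{\epsilon}{\sqrt{\epsilon^2+16\pi^2\omega^2}}+o(1)\qquad\text{for }\epsilon^2\ll\delta\ll\epsilon . \tag{9}
$$

**(III) Resonance in $\epsilon$.** *Fix $\nu>0$, and put $\omega=\nu\sqrt\delta$ and $\epsilon=y\sqrt\delta$. As $\delta\to0$, both $A$ and $P_1$ tend to positive functions of $y$ that vanish as $y\to0$ and as $y\to\infty$. The resonance thus lies at $\epsilon\asymp\sqrt\delta$, where the gain $A/\delta$ is of order $1/\delta$.*

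**(IV) Resonance in frequency.** *For the limiting chain (5) with any fixed $\kappa$, $P_1\to0$ as $T\to0$ and as $T\to\infty$. Without a signal, $P_1<1/2$ for every $T$. As $\kappa\to\infty$, the maximum of $P_1$ over $T$ tends to $1$, and every maximizer satisfies $T=(14+o(1))\ln\kappa$. In the original variables,*
$$
\frac1\omega\simeq\frac{28}{\epsilon}\,\ln\frac{\delta}{\epsilon^2}. \tag{10}
$$

For comparison, insert the escape rates $(\epsilon\pm\delta s_n)/2$ of the two half-intervals into the two-state theory [3]. For $\delta\le\epsilon$ this gives $A\simeq\delta/(2\sqrt{\epsilon^2+4\pi^2\omega^2})$. That expression is smaller than (8) by a factor of order $\epsilon$, and it has no resonance in $\epsilon$. Result (IV) also answers the objection of Ref. [8] for this map, since the forced peak rises to more than twice the largest background value.

The derivation begins with the partition. Each tent is symmetric, so we fold it. Let $\phi(u)=u$ for $|u|\le1$ and $\phi(u)=\pm2-u$ for $\pm u>1$, and put $z_n=\phi(2x_n)$. Equation (1) becomes
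$$
2x_{n+1}=a_n^\pm z_n\mp e_n^\pm\quad(\pm z_n>0),\qquad z_{n+1}=\phi(2x_{n+1}). \tag{11}
$$
The unstable fixed points are replaced by moving *separatrices* $p_n^+$ and $-p_n^-$, defined by the first equality in
$$
p_n^\pm=\left[\frac{p_{n+1}^\pm+e_n^\pm}{a_n^\pm}\right]_+=\frac{[e_n^\pm]_+}{1+[e_n^\pm]_+}+O(\delta\omega). \tag{12}
$$
The middle expression is a contraction, with ratio at most $1/(2-\eta)$, on sequences with values in $[0,\eta]$. It therefore has a unique fixed sequence. The fraction on the right solves the same equation up to $O(\delta\omega)$, which proves the second equality.

At time $n$ we set
$$
\mathrm R=(p_n^+,1),\qquad \mathrm C=(-p_n^-,p_n^+),\qquad \mathrm L=(-1,-p_n^-).
$$
By (11) and (12), a point leaves R only through the interval $(1-p_{n+1}^+/a_n^+,\,1)$, and it then lands in C. The positive half of C never maps into R. The negative half, if nonempty, maps onto $(-p_{n+1}^-,e_n^-)$. The mirror statements hold for L. Hence R and L can be entered only through intervals of C adjacent to $0$, of lengths $[g_n^+]_+/a_n^-$ and $[g_n^-]_+/a_n^+$ respectively, where $g_n^\pm=e_n^\mp-p_{n+1}^\pm$. By (12),
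$$
g_n^\pm=\mp2\delta s_n+\frac{(e_n^\pm)^2}{1+e_n^\pm}+O(\delta\omega)\qquad\text{whenever }e_n^\pm\ge0 . \tag{13}
$$
Put $\sigma=\eta^2/\delta+K\omega$, which tends to zero if $\kappa\to\infty$. Then
$$
\pm s_n\ge\sigma\quad\Longrightarrow\quad g_n^\pm\le-\delta|s_n| . \tag{14}
$$
So R cannot be entered while $s_n\ge\sigma$, and L cannot be entered while $s_n\le-\sigma$.

This partition is not Markov, and the main task is to bound the memory of the itinerary. We distinguish two cases, with a density scale $M$ and a length scale $G$ for each.

* *Case 1:* $\delta\le\epsilon^{9/8}$. Put $M=1/\epsilon$ and $G=\delta+\epsilon^2$. Here $p_n^\pm=\epsilon(1+o(1))$ and $|g_n^\pm|\lesssim G$.
* *Case 2:* $\delta>\epsilon^{9/8}$. Put $M=\eta^{-7/8}$ and $G=\eta$. Here (2) gives $\omega\gtrsim\delta\gtrsim\eta^{9/8}$.

In both cases $\eta\le MG\lesssim\eta^{1/8}$. For bounded $\kappa$ we are in Case 1, and $MG\lesssim\epsilon$.

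For a history $w=(X_0,\dots,X_n)$, let $f_w$ be the density of $z_n$ on the event $w$. It is a step function on the interval $X_n$, with integral $\Pr(w)$. The full density is $\rho_n=\sum_wf_w$. Let $D_n(z)$ be the distance from $z$ to the separatrix on its own side of $0$, either side being allowed for $z=0$. Define
$$
S_n=\sum_w\ \sum_{\text{interior jumps of }f_w}|\text{size of jump}|\times D_n(\text{position of jump}).
$$
We claim that, for all $n$,
$$
\rho_n\lesssim1\ \text{ on }|z|\ge\tfrac13,\qquad \rho_n\lesssim M\ \text{ everywhere},\qquad S_n\lesssim MG\ell+(2-\eta)^{-n}. \tag{15}
$$

We first record what $S_n$ controls. Each $f_w$ is a constant plus one term for each jump. That term is the signed size of the jump times the indicator of an interval $J$ of length $D_n$ ending at a separatrix. In a well, $\mathbf 1_J$ differs from its mean by $O(|J|)$ on $|z|\ge1/3$. In the trap, in Case 1, it differs from its mean by $O(|J|/\epsilon)$ on $|z|\le\epsilon/2$. Writing $\bar f_w$ for the mean of $f_w$ on its interval, we obtain
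$$
\sum_w\|f_w-\bar f_w\|_1\le2S_n,\qquad
\sum_{X_n\ne\mathrm C}\sup_{|z|\ge1/3}|f_w-\bar f_w|\lesssim S_n,\qquad
\sum_{X_n=\mathrm C}\sup_{|z|\le\epsilon/2}|f_w-\bar f_w|\lesssim\frac{S_n}{\epsilon}, \tag{16}
$$
the last in Case 1 only.

We prove (15) by induction. Suppose that $\rho_0\le B$, and that $\rho_j\le B$ on $|z|\ge1/3$ for all $j<n$. The implied constants in the induction will not depend on $B$.

Consider the trap first. Mass enters it with density at most $B$. Give the sign $\pm$ of $z_j$ the weight $1/a_j^\pm$, and give a word of signs the product of the weights of its letters. Each word supplies at most one preimage of a given point. The density in the trap is therefore at most $B$ times the total weight of the words, of all lengths, that a trapped orbit can have just followed.

The two letters have combined weight $1/a_j^++1/a_j^-$. This is at most $1+\eta^2$ always, and at most $1-\epsilon/3$ in Case 1. In Case 1 a geometric series now bounds the density by $3B/\epsilon$.

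In Case 2, call a time $j$ good if $|s_j|\ge\sigma+\eta^{1/4}$. Suppose that $j$ is good and $s_j>0$; the other sign is symmetric. By (14), a trapped orbit with $z_j<0$ lands at least $\delta\eta^{1/4}$ below $p_{j+1}^+$. While the orbit is positive, this distance is less than $\eta$ and grows by a factor of at least $2-\eta$ per step. Let $k$ be the least integer with $(2-\eta)^{k-1}\delta\eta^{1/4}\ge\eta$. Then the word consisting of one minus followed by $k$ pluses cannot begin at time $j$. Its length is $O(\ell)$, and its weight is $\gtrsim\delta\eta^{-3/4}\gtrsim\eta^{3/8}$.

Among any $N$ consecutive times, the number that are not good is
$$
\lesssim(N\omega+1)(\sigma+\eta^{1/4})/\omega=o(N)+O(\eta^{-7/8}).
$$
For $N=\lceil K\eta^{-7/8}\rceil$ at least half are good. We can then choose $\gtrsim N/\ell$ disjoint blocks, each with a forbidden word. The allowed words of length $N$ have total weight at most
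$$
(1+\eta^2)^N\exp\!\big(-\eta^{-1/2}/(K\ell)\big)\le\tfrac12 .
$$
Cutting longer words into pieces of length $N$ shows that all lengths together have weight $O(N)$. In both cases, then, the density in the trap is $O(BM)$ up to time $n$.

A point of a well has at most three preimages: one in the trap, one with $|z|\ge1/3$, and one more in the same well. Thus the supremum $u_j$ of $\rho_j$ over the wells satisfies $u_{j+1}\le(u_j+O(BM))/(2-\eta)$. It follows that $\rho_j\lesssim BM$ everywhere for $j\le n$.

Next we follow the jumps. In one iteration an existing jump moves to its image, and its size is divided by the slope. Jumps that reach an endpoint of the partition are dropped. New jumps can appear only at images of the ends of linear pieces. Nonzero separatrices and folding points map to endpoints of the partition, so they create none. There remain two sources at each step:

* The points $\pm1$ create jumps of total size $O(B)$, at distance $D\le\eta$.
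* The two sides of $0$ create jumps of total size $O(BM)$ at $e_j^-$ and $-e_j^+$, at distance $D\lesssim G$. Any old jump at $0$ is included in these.

If a point and its image lie on the same side of $0$, then (11) and (12) give $D_{j+1}\le aD_j$, where $a$ is the slope; folding does not increase the distance. An extra term of at most $\eta$ is needed if the separatrix is at $0$, which happens only in Case 2. If the point changes side, then $D_{j+1}\le\eta$. In Case 1 a change of side also requires $aD_j\ge\eta/2$.

Let a jump be born at distance $D_*$, and let $\Pi$ be the product of the slopes it has met since. In Case 2 the preceding inequalities give $D\lesssim\eta\Pi$. In Case 1 they give $D\le D_*\Pi$ until the first change of side. From then on $D_*\Pi\ge\eta/2$, so $D\le2D_*\Pi$ at all times. Also $D\le1$ always, and the size of the jump has been divided by $\Pi$. Summing over the age $k$, with $V$ the total size of the initial jumps, we find
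$$
\begin{aligned}
S_n&\lesssim\sum_{k\ge0}\Big(BM\min\{G,(2-\eta)^{-k}\}+B\min\{\eta,(2-\eta)^{-k}\}\Big)+V(2-\eta)^{-n}\\
&\lesssim BMG\ell+V(2-\eta)^{-n}.
\end{aligned}
$$
By (16), $\rho_n\le2+K(V+BMG\ell)$ on $|z|\ge1/3$. Since $MG\ell\to0$, this is at most $B$ if $B$ was chosen large enough. The induction closes, and (15) is proved.

We can now compare the itinerary with a Markov chain. Let $Q_n(i,j)$ be the fraction of the length of interval $i$ that maps into interval $j$. For $j\ne X_n$, the difference $\Pr(w,X_{n+1}=j)-\Pr(w)Q_n(X_n,j)$ is the integral of $f_w-\bar f_w$ over the corresponding exit. The exits of the wells have length $O(\eta)$. For bounded $\kappa$, those of the trap have length $O(\epsilon^2)$. Hence (16) gives
$$
\sum_{w,j}\big|\Pr(w,X_{n+1}=j)-\Pr(w)Q_n(X_n,j)\big|\lesssim\eta S_n . \tag{17}
$$
In general the sum runs over histories ending in a well. For bounded $\kappa$ it runs over all histories. From (12) and (13),
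$$
\begin{aligned}
Q_n(\mathrm R,\mathrm C)&=\frac{p_{n+1}^+}{a_n^+(1-p_n^+)}=\tfrac12[\epsilon+\delta s_n]_++O(\eta^2+\delta\omega),\\
Q_n(\mathrm C,\mathrm R)&=\frac{[g_n^+]_+}{a_n^-(p_n^++p_n^-)}=\frac\epsilon4[1-\kappa s_n]_++O(\epsilon^2+\epsilon\omega),
\end{aligned} \tag{18}
$$
the second line being for bounded $\kappa$. For L the sign of $s_n$ is reversed.

For bounded $\kappa$, therefore, $Q_n$ differs by $O(\epsilon^2+\epsilon\omega)$ from the transition matrix of (5) over one step. Replace the true conditional probabilities by those of (5), one step at a time. By (15) and (17), each replacement after the first $K\ell$ steps costs $O(\epsilon(\epsilon\ell+\omega))$ in total variation.

From any state, the chain (5) is in C one unit of time later with probability bounded below. Differences between its distributions thus contract by a fixed factor in each unit of time. The errors in the law of $X_n$ consequently sum to $O(\epsilon\ell+\omega)$, apart from a transient $O(e^{-\epsilon n/K})$. Adding the errors of $N$ further steps proves (6).

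Now let $\kappa\to\infty$. Call a *crossing* a stretch of time on which $|s|\le\sigma+\kappa^{-1/2}$, prolonged by a scaled time $\kappa^{-1/4}$. We claim that, outside crossings and after a transient, $c_n=\Pr(X_n=\mathrm C)$ is uniformly $o(1)$. In Case 2 this is immediate, since $c_n\lesssim\eta M$. In Case 1, whenever $|s_n|\ge\sigma+\kappa^{-1/2}$, Eq. (13) provides an exit from the trap of length $\gtrsim\delta\kappa^{-1/2}$. The last bound in (16) then gives
$$
c_{n+1}\le c_n-\gamma(c_n-KS_n)+K\epsilon,\qquad \gamma\asymp\epsilon\kappa^{1/2}.
$$
Within a scaled time $\kappa^{-1/4}$ this forces $c_n=o(1)$, as claimed.

If $\Omega$ has a positive finite limit, crossings have scaled length $o(1)$. The probability of visiting the trap during a given crossing is then $o(1)$. Between crossings, say with $s>0$, R cannot be entered, by (14). By (17) and (18), an orbit in R leaves it at the scaled rate $\lambda+o(1)$, up to a total error $o(1)$ in probability. It cannot return during that half-period. Since $c_n=o(1)$ at each point of any fixed finite grid of scaled times, it reaches L after a scaled delay that tends to zero in probability. This gives the chain (7). That chain forgets its initial state at a geometric rate, so the errors again do not accumulate.

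To complete (I), we relate the itinerary to the threshold switches. The inequality $x_n\ge1/4$ requires $X_{n-1}=\mathrm R$. Conversely, after an entry into R the distance from the separatrix grows by a factor of at least $2-\eta$ per step, and the threshold is passed before or at the next exit. This takes $O(\ell)$ steps unless the entry is within $\eta^4$ of the separatrix. The exception has probability $O(M\eta^4)=o(\eta)$ per step. So in the limit the switches are exactly the changes of the last well visited.

Expected counts converge as well. Let $E$ be the number of exits from wells in a bounded interval of $t$; the number of switches is at most $E+O(1)$. By (15), $\langle E\rangle=O(1)$. Applying (17) to histories with at least $r$ earlier exits gives
$$
\langle[E-r]_+\rangle\lesssim\Pr(E\ge r)+o(1)\lesssim1/r+o(1).
$$
Large counts are therefore negligible, and the $P_j$ converge. This proves (I).

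At $\kappa=0$ the chain (5) has relaxation rates $1$ and $2$. These agree with the slow eigenvalues, approximately $1-\epsilon/2$ and $1-\epsilon$, of the approximate transition matrix in Ref. [5], where the long stays near $x=0$ were already noticed. The trap holds half of the probability, and by (16) half of that changes sign at each step. The mean interval between sign changes of $x_n$ in the unforced map thus tends to $4$, while $2/\epsilon$ is the mean stay in a well. This is why two thresholds are needed to define residences.

We turn to the spectral response. Put $m_n=\Pr(X_n=\mathrm R)-\Pr(X_n=\mathrm L)$. Equations (11) and (16) give
$$
\langle x_{n+1}\rangle=\langle z_n\rangle+O(\eta)=\tfrac12m_n+O(\eta+S_n). \tag{19}
$$
For the chain (5), with $b=b_++b_-$ and trap probability $c$,
$$
\dot m=-m-(b_--b_+)c,\qquad \dot c=1-(1+b)c . \tag{20}
$$
By the contraction used above, the steady state is a uniformly Lipschitz function of the phase of the signal. Replacing the sum in (4) by an integral therefore costs $O(\omega)$. For bounded $\kappa$ we obtain
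$$
A=\frac{|I|}{\sqrt{1+\Omega^2}}+O(\epsilon\ell+\omega),\qquad I=\frac1T\int_0^T(b_--b_+)\,c\,e^{-i\Omega t}\,dt . \tag{21}
$$
If $\kappa\le1$, then $b=1$, $c=1/2$ and $b_--b_+=\kappa s$. Hence $|I|=\kappa/4$, which gives (8).

If $\kappa\ge1$, then $b\le(1+\kappa)/2$, so $c\ge2/(3+\kappa)$. Also $(b_--b_+)s\ge(1+\kappa)s^2/2$. The imaginary part of $I$ now shows that $|I|\ge1/4$. On the other hand, $|I|$ is at most the time average of $bc$, which is at most $1$ by (20). This proves (II) for bounded $\kappa$.

For $\kappa\to\infty$ we pass to subsequences, and there are three possibilities.

* If $\Omega$ has a positive finite limit, then (7) gives $\dot m=-\lambda(m+\operatorname{sgn}s)$. Thus $s\dot m\le0$, and it is not identically zero. Integration by parts shows that the first harmonic of $m$ is nonzero. For $\beta=0$ the Fourier transform of the equation gives (9).
* If $\Omega\to0$, crossings occupy a vanishing fraction of the time. Between them the well that cannot be entered empties at a scaled rate of at least $|s|-o(1)$, by (17) and (18). Hence $m_n=-\operatorname{sgn}s_n+o(1)$ for all but a vanishing fraction of times, and $A\to2/\pi$.
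* If $\Omega\to\infty$, we use the fact that entries into the trap and exits from it alternate. This gives $\sum_{n<N}|m_{n+1}-m_n|\lesssim1+\eta N$. Summation by parts yields $A\lesssim\eta/\omega+o(1)\to0$.

This completes the proof of (II).

The residence-time distribution of the rectified chain can be written down exactly. This covers the scaling of Ref. [5], where $\kappa=1000$ and $\beta=5/6$. Let $\Lambda(u)=\int_0^u\lambda\,dt$ and $q=e^{-\Lambda(T/2)}$. Each switch occurs in the $j$-th available half-period with probability $(1-q)q^{j-1}$. Its position in that half-period is independent of $j$ and of the past, with density $\psi=\lambda e^{-\Lambda}/(1-q)$ on $(0,T/2)$. The density of residence times is therefore
$$
\mathcal N(\tau)=\sum_{j\ge1}(1-q)q^{j-1}\int\psi(u)\,\psi\big(u+\tau-(j-\tfrac12)T\big)\,du . \tag{22}
$$
For $\beta=0$, put $v=e^{-T/4}$. Two independent positions differ by more than $T/4$ with probability $v/(1+v)^2$, so
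$$
P_j=v^{2j-2}\,\frac{1-v^3}{1+v}. \tag{23}
$$
Here $P_1$ increases with $T$. Its eventual decrease at finite $\kappa$ comes from imperfect rectification, which we now calculate for the chain (5).

Put $h=\Omega^{-1}\arcsin\min(1,1/\kappa)$. Both exits of the trap are open in the *windows* $|t-kT/2|<h$. There are two elementary bounds,
$$
P_1\le1-e^{-3T/4},\qquad\qquad P_1\le\frac1{1+h/K}\quad\text{for }h\ge h_0, \tag{24}
$$
where $K$ depends only on $h_0>0$. The first holds because each residence begins with an exponential stay in a well. For the second, note that $b_\pm\ge1/5$ in the middle third of a window. Each window therefore produces on average $\gtrsim h$ residences shorter than $T/4$. Longer residences number at most four per period on average.

The bounds (24) give the first assertion of (IV). They also give (III). In that scaling $\kappa=2/y^2$ and $T\to y/(2\nu)$, so (21) and (24) show that $A$ and $P_1$ vanish at both ends of the range of $y$. For each $y$, the limit of $A$ is positive by (21), and that of $P_1$ is positive because residences close to $T/2$ have positive probability.

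Without a signal, the Laplace transform $\chi(u)$ of the residence time satisfies $\chi=(1+\chi)/[2(1+u)^2]$. Hence $\mathcal N(\tau)=2^{-1/2}e^{-\tau}\sinh(\tau/\sqrt2)$, and
$$
P_1\le\ln3\cdot\sup_\tau\tau\mathcal N(\tau)\le\frac{\ln3}{2e(\sqrt2-1)}<\frac12 .
$$

Now let $\kappa\to\infty$. By (24), $P_1$ can approach $1$ only if $T\to\infty$ and $h\simeq T/(2\pi\kappa)\to0$, so we assume both. At a distance $u$ outside the nearest window, concavity of the sine gives $b-1\gtrsim u/h$. For $u\ll T$ we have, more precisely, $b-1=(1+o(1))u/(2h)$. Solving (20), the trap probability at the start of a window is
$$
c(-h)=\int_0^\infty\exp\Big(-\int_{-h-u}^{-h}(1+b)\,dt\Big)du=(1+o(1))\sqrt{\pi h}. \tag{25}
$$
For $h\le t\le T/2-h$, a chain that is in R at time $h$ has not reached L by time $t$ with probability
$$
e^{-(t-h)}\Big[1+\int_h^t\exp\Big(-\int_u^t(b-1)\,dt'\Big)du\Big]=\big(1+O(\sqrt h)\big)e^{-t}. \tag{26}
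$$
From the other two states the probability is no larger.

Let a *cycle* run from the start of one window to the start of the next. By (26), the last well visited at the end of a cycle is the one favoured by the signal, except with probability $O(e^{-T/2})$. This holds whatever happened up to the end of that cycle's window. Jump rates inside windows are at most $1$, and a cycle has at most one switch outside its window. The exceptions therefore change expected counts per cycle by $O(e^{-T/2})$. Apart from them, every cycle contains an odd number of switches, and a residence can miss the first peak in two ways.

First, a cycle may contain extra switches. To leading order this requires the path $\mathrm C\to\mathrm L\to\mathrm C\to\mathrm R$, or its mirror image, within the window. The probability of this path is
$$
(1+o(1))\,c(-h)\,\frac{h^3}{4}\iint_{-1<u<u'<1}(1+u)(u'-u)(1-u')\,du\,du'=(1+o(1))\frac{\sqrt\pi}{15}h^{7/2}, \tag{27}
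$$
the integral being $4/15$. Paths that start the window in a well contribute $O(h^4)$, and cycles with five or more switches contribute $O(h^7)$. The event in (27) creates two extra residences. One is shorter than $2h$. By (26), the other is shorter than $T/4$ with probability $1-o(1)$.

Second, the last residence that begins in a cycle may be too long or too short. Its length is $T/2+U'-U$, where $U$ and $U'$ are the times of the last switches in two consecutive cycles, measured from the centres of their windows. At the end of a window the chain is in the unfavoured well with probability $1-o(1)$. By (26), $\Pr(U>t)=(1+o(1))e^{-t}$ uniformly for $h\le t\le T/2-h$. The same holds for $U'$, conditionally on any value $U\le T/3$. The event $U>T/3$ has probability $o(e^{-T/4})$. Integrating these tails shows that each of the events $U'-U>T/4$ and $U-U'>T/4$ has probability $(\frac12+o(1))e^{-T/4}$.

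There are $1+o(1)$ residences per cycle on average. Adding the two contributions gives
$$
1-P_1=(1+o(1))\left[e^{-T/4}+\frac{2\sqrt\pi}{15}\Big(\frac{T}{2\pi\kappa}\Big)^{7/2}\right]. \tag{28}
$$
At $T=14\ln\kappa$ this tends to zero, and the second term dominates. Fix $\xi>0$. For $T\le(14-\xi)\ln\kappa$, the first term exceeds that value by a diverging factor. For $T\ge(14+\xi)\ln\kappa$, the second term exceeds it by a fixed factor greater than one. Every maximizer of $P_1$ therefore has $T=(14+o(1))\ln\kappa$. Since $1/\omega=2T/\eta$, this proves (IV).

The same analysis applies to a weak additive signal, $x_{n+1}=F(x_n)+\delta s_n$, where $F$ is the unforced map and $\delta=O(\epsilon^2)$. Points pushed beyond $\pm1$ are handled by the symmetry of the tents, $F(x)=F(\pm1-x)$. Equation (11) then holds with $a_n^\pm=2+\epsilon$ and $e_n^\pm=\epsilon\mp2\delta s_n$, and
$$
p_n^\pm=\frac{e_n^\pm}{1+\epsilon}+O(\delta\omega),\qquad g_n^\pm=\epsilon^2\pm4\delta s_n+O(\epsilon^3+\delta\omega).
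$$
The points $z=\pm1$ now map to $-2\delta s_n$ rather than to $0$. This moves the jumps they create, and changes the exits of the wells, by $O(\epsilon^2)$. All the estimates of Case 1 remain valid. Hence (5), (6) and (21) hold with $\kappa=4\delta/\epsilon^2$ and the sign of $s$ reversed, and the resonances (III) and (IV) follow as before.

These results are asymptotic statements about the neighbourhood of the crisis, and in (10) the crisis limit is taken before $\kappa\to\infty$. They are not fits to the numerical curves of Ref. [5], whose two states are separated at $x=0$. We have not treated $\epsilon<0$, or signals with $\delta\gg\omega+\epsilon^2$.

The large gain arises because the two branches at the discontinuity have slopes close to $2$. They map the trap almost exactly onto itself, leaving exits that are smaller than the trap by a factor of order $\epsilon$. For the same reason, a static asymmetry of order $\epsilon^2$ has as much effect as the signal, so a detector built on this principle would have to be balanced to that accuracy. Whether the chaotic neural maps of Ref. [6] can be modified to contain such a trap remains open.
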